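# Stability of the effective-one-body calibration and the numerical-relativity length required at any signal-to-noise ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Effective-one-body (EOB) waveforms are calibrated to short numerical-relativity (NR) simulations and then used at much lower frequencies. By extrapolating calibrations against 30 to 60 cycles, Pan *et al.* argued that nonspinning EOB waveforms of any length are accurate for signal-to-noise ratio (SNR) below 20, mass ratio below 5 and total mass above $20M_\odot$. We replace that extrapolation by an error bound with explicit, optimal constants, valid for every waveform length, total mass, mass ratio and noise curve. We then ask how many NR cycles $N$ are needed at SNR $\rho$. A hybrid built on a fixed 4.5 post-Newtonian (PN) model needs $N\gtrsim\rho$. Assuming only that the PN series is asymptotic, we construct for each $\sigma>0$ a calibration that needs $N=O(\rho^\sigma)$, with NR errors of order $1/\rho$. Under a mild bound on the growth of the PN terms, the optimal length is $N=\nu^{-1}\exp[(10+o(1))\sqrt{\alpha\ln\rho}]$, where $\nu$ is the symmetric mass ratio and $\alpha$ is the rate at which logarithms accumulate in the series. No method does better uniformly over the waveforms allowed by these assumptions.

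## Introduction

Measuring the parameters of a black-hole binary requires a waveform whose error is small compared with the detector noise over the whole band. PN theory supplies the early inspiral, and the nonspinning phase is now known through 4.5PN order [1]. NR supplies the last tens of orbits. Between them lies a range of frequencies in which neither is reliable and available. Studies of PN+NR hybrids found that closing this gap can take hundreds or thousands of simulated cycles [2–4]. Higher PN orders and better matching have made short hybrids adequate at present NR accuracy [5,6], but the requirement tightens again as the SNR grows.

The EOB formalism [7] crosses the gap with a resummed model whose unknown higher-order terms are calibrated to NR. Pan *et al.* [8] found that calibrations against 30 and about 60 cycles cannot be distinguished by advanced LIGO below SNR 110. They extrapolated this drift linearly in the number of cycles and combined it with the estimates of Ref. [2]. This gave accuracy at any length for $\rho<20$, mass ratio $q<5$ and $M\ge20M_\odot$. They also expected that calibration would need much shorter simulations than hybridization. Later support came from a 350-cycle simulation [9] and from the low-frequency spread of calibration posteriors [10,11]. The latest model has a median unfaithfulness of $4\times10^{-5}$ against NR [12]. These tests compare a model with NR where NR exists, or with other models where it does not. To our knowledge, none bounds the true error in the gap or determines the optimal NR length as a function of SNR.

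This paper addresses two questions. What does agreement with NR over a finite window imply at all lower frequencies? How short can that window be at a given SNR? Theorem 1 answers the first, and Theorems 2 and 3 answer the second.

Several of the tools are classical. Fixing pseudo-PN terms at collocation points is standard in phenomenological models [13]. Our first calibration is a Richardson extrapolation, whose stability constant is known [14], and we analyze it with the zero-counting arguments of Chebyshev systems [15]. The use of Blaschke products to bound sums of powers goes back to Newman [15,16]. The density in Lemma 2 comes from a constrained equilibrium problem of the kind introduced in Ref. [17]. Optimal extrapolation of analytic functions from noisy data was studied in Ref. [18].

## Calibrating the model

We set $G=c=1$ and consider the $(2,2)$ mode of a quasicircular, nonspinning binary, with $\nu=q/(1+q)^2$. We label its angular frequency $\omega$ by $v=(M\omega/2)^{1/3}$. The number of cycles from $v_N$ to merger is

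$$N=\frac{1+o(1)}{32\pi\nu v_N^5}\qquad(v_N\to0).\tag{1}$$

Discarding junk radiation and tapering the start of a simulation change this by a factor of order one.

Let $\|h\|^2\propto\int|\tilde h|^2S_n^{-1}d\omega$, where $S_n$ is the noise spectrum. We define

$$\mathcal E(h_1,h_2)=\sup_{S_n}\ \inf_{t_0,\phi_0}\frac{\|h_1-h_2\|}{\|h_2\|},\tag{2}$$

where $t_0$ and $\phi_0$ are relative time and phase shifts. If $\mathcal E<1/\rho$, the waveforms are indistinguishable at effective SNR $\rho$ [8,19]. Because of the supremum, this holds for every detector, total mass and starting frequency. If $|\ln(\tilde h_1/\tilde h_2)|\le E$ at all frequencies, then

$$\mathcal E\le e^E-1.\tag{3}$$

Let $h_0$ be an EOB waveform, already calibrated or not, and let $h$ be the exact waveform. We assume that their Fourier transforms do not vanish in the band considered. The residual

$$\chi(v)=\ln[\tilde h(v)/\tilde h_0(v)]$$

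contains both the amplitude error and the phase error. Time and phase shifts add $i(a+bv^3)$ to it. A simulation provides data $y(v)$ with

$$|y(v)-\chi(v)|\le\delta\qquad\text{for }v\ge v_N.\tag{4}$$

Here $\delta$ bounds the NR error over the whole simulation. At fixed resolution that error grows with length [20].

We use two hypotheses on $\chi$, and state with each result which of them it needs.

**(H1)** As $v\to0$, $\chi$ has an asymptotic expansion with partial sums

$$\chi_P(v)=\sum_{k=0}^{P}\sum_{j<m_k}c_{kj}\,v^k\ln^jv .\tag{5}$$

The multiplicities $m_k$ are given and finite, with $m_0=1$ and $m_3\ge1$. The coefficients are unknown.

This is the standard structure of the PN series [21]. It requires that $h_0$ have such an expansion too, as it does if the resummation keeps logarithms out of denominators. It also requires that $h_0$ be correct in the terms that diverge as $v\to0$, which are those through 2.5PN order in the phase. Convergence is not assumed. For a 4.5PN model, the first unknown term other than the shifts has $k=5$.

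**(H2)** We have $m_k=\alpha k+O(1)$ with $\alpha>0$. There are $v_*<1$ and a nondecreasing sequence $\kappa_P\ge1$, with $\ln\kappa_P=o(P^2)$, such that

$$|c_{kj}|\le\kappa_k,\qquad|\chi(v)-\chi_P(v)|\le\kappa_Pv^P\tag{6}$$

for $k\ge4$, $P\ge4$ and $v\le v_*$.

This allows growth like any power of $P!$. The known leading logarithms gain one power every three PN orders [22,23], which corresponds to $\alpha=1/6$. We write $\mathcal C$ for the set of all residuals obeying (H1) and (H2) with given $m_k$, $\kappa_P$ and $v_*$.

A calibration produces an estimate $\hat\chi$ from the data. The calibrated waveform is $\tilde h_0e^{\hat\chi}$ below $v_N$. Above $v_N$ we attach the NR waveform, as in Ref. [8]. At leading order, a phase term $v^k$ in $\hat\chi$ acts like an adjustable flux term of relative order $v^{k+5}$. We place the adjustable terms in the exponent because the calibration is then exactly linear, and no adiabatic approximation is needed.

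To calibrate, we choose positive exponents $\mathcal K=(k_1,\dots,k_n)$ that include 3, with repetitions allowed. With $D=v\,d/dv$, set

$$\mathcal L=D\prod_{i=1}^n(D-k_i),\qquad V=\ker\mathcal L .$$

Thus $V$ is spanned by 1 and the functions $v^k\ln^jv$, with $j$ less than the multiplicity of $k$ in $\mathcal K$. We choose $s>1$ and nodes $u_i=v_Ns^i$ for $i=0,\dots,n$. Let $If$ be the element of $V$ that equals $f$ at the nodes. The calibration is $\hat\chi=Iy$.

## Stability of the calibration

**Theorem 1.** *Let $p>0$ with $p\notin\mathcal K$. Let $f$ be a complex $C^{n+1}$ function with $|\mathcal Lf|\le Kv^p$ on $(0,u_n]$. Then, for all $v\le v_N$,*

$$|f(v)|\le\Lambda\max_i|f(u_i)|+\Xi\,Kv_N^p,\tag{7}$$

*where*

$$\Lambda=\prod_{i=1}^n\frac{s^{k_i}+1}{s^{k_i}-1},\qquad
\Xi=\frac1p\prod_{i=1}^n\frac{s^p-s^{k_i}}{(p-k_i)(s^{k_i}-1)}.\tag{8}$$

*Neither constant can be reduced.*

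*Proof.* Multiplying by a constant phase and taking the real part, we may assume that $f$ is real. Since $(D-k)g=v^kD(v^{-k}g)$, Rolle's theorem shows that each factor of $\mathcal L$ lowers the number of zeros by at most one. It follows that $\mathcal Lg$ has a zero whenever $g$ has $n+2$ zeros. By induction on the number of factors, a nonzero element of $V$ has at most $n$ zeros, counted with multiplicity, and a nonzero element of $DV$ has at most $n-1$. In particular, $I$ is well defined.

Write $If=\sum_if(u_i)e_i$. Each $e_i$ has simple zeros at the other $n$ nodes and no others, so its sign on $(0,v_N)$ is $(-1)^i$. On that interval, therefore, $\sum_i|e_i|=T$, where $T=\sum_i(-1)^ie_i$. The function $T$ alternates in sign at the nodes and has $n$ zeros between them. The $n-1$ zeros of $DT$ lie between those. Hence $T$ is decreasing on $(0,v_N]$, and

$$\sum_i|e_i(v)|\le T(0^+)\qquad(v\le v_N).\tag{9}$$

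Next let

$$w=\frac{v^p-I(v^p)}{p\prod_i(p-k_i)} .$$

This function vanishes at the nodes and obeys $\mathcal Lw=v^p$. Since $v^p$ has no zero, $w$ has no further zero, and $Dw$ has only its $n$ zeros between the nodes. So $|w(v)|\le|w(0^+)|$ for $v\le v_N$.

Given $v<v_N$, choose $b$ so that $f-If-bw$ vanishes at $v$. That function has $n+2$ zeros, so $\mathcal Lf(\xi)=b\xi^p$ for some $\xi$. Thus $|b|\le K$, and

$$|f(v)-If(v)|\le K|w(0^+)|.\tag{10}$$

To evaluate the limits, define

$$\Gamma(x)=\prod_{i=1}^n\frac{s^{k_i}-x}{s^{k_i}-1}=\sum_{i=0}^n\gamma_ix^i .$$

For every $k$ we have $\sum_i\gamma_iu_i^k=v_N^k\Gamma(s^k)$. This equals 1 at $k=0$, and it vanishes at each $k_i$ to the order of its multiplicity. Differentiating in $k$ to treat the logarithms gives $\sum_i\gamma_ig(u_i)=g(0^+)$ for all $g\in V$. Therefore $T(0^+)=\Gamma(-1)=\Lambda$ and $|w(0^+)|=\Xi v_N^p$. Equations (9) and (10) now give (7).

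For $f=\epsilon T\pm Kw$, with $\epsilon\ge0$ and the appropriate sign, equality holds as $v\to0$. ∎

Suppose that $\chi$ satisfies the hypothesis of the theorem. This is so, for some finite $K$, if the series (5) can be differentiated term by term and $V$ contains all its terms of order up to $p$. There are three consequences.

First, the theorem applies to an existing EOB model without modifying it. If the model differs from NR by at most $\epsilon$ at the nodes, its error at every lower frequency is at most $\Lambda(\epsilon+\delta)+\Xi Kv_N^p$. The constant $K$ does not depend on the unknown PN terms that lie in $V$.

Second, applying the theorem to $f=Iy-\chi$ shows that the calibrated waveform obeys Eq. (3) with

$$E(N)=\Lambda\delta+\Xi Kv_N^p .\tag{11}$$

Third, take two such calibrations, against $N$ and $N'>N$ cycles of the same accuracy. Their logarithmic difference is at most $E(N)+E(N')\le2E(N)$, however large $N'$ is. The drift with NR length is therefore bounded, whereas the linear estimate of Ref. [8] grows without limit.

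An example shows the size of the constants. Let $Q_\omega=\omega^2/\dot\omega$, and suppose that its error is $\sum_{m\ge5}q_mv^m$ with $|q_m|\le C\,3^{(m-5)/2}$. This growth rate is set by the light ring, and we omit logarithms. In the stationary-phase approximation, the phase error is $\sum_m9q_mv^m/[m(m-3)]$ up to shifts. Take $v_N=0.2$, close to the start of the simulation used in Ref. [6], and put $z=\sqrt3\,v_N$.

A hybrid matched in phase and time at $v_N$ has worst-case phase error

$$Cv_N^5\sum_{m\ge5}\frac{3z^{m-5}}{m}\simeq0.85\,Cv_N^5$$

even for perfect data. For $\mathcal K=(3,5,6)$ and $s=1.2$ we find $\Lambda\simeq17.6$. Applying Eq. (10) to each power bounds the truncation error by

$$Cv_N^5\sum_{m\ge7}\frac{9\,z^{m-5}\,|\Gamma(s^m)|}{m(m-3)}<0.12\,Cv_N^5 .$$

The terms with $m\le11$ sum to $0.097$. The rest are at most $0.020$, as one sees by using $9/[m(m-3)]\le1/12$ and summing four geometric series. Two adjustable terms thus reduce the truncation error sevenfold. There is a net gain once $\delta\lesssim0.04\,Cv_N^5$.

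## Length of the numerical waveforms

We begin with a lower bound on $\mathcal E$.

**Lemma 1.** *Let $\Theta$ be the continuous phase of $\tilde h_1/\tilde h_2$. Let $\Delta=\Theta_a-2\Theta_b+\Theta_c$ be its second difference at three equally spaced frequencies. Then $\mathcal E(h_1,h_2)\ge\frac14|\sin(\Delta/2)|$.*

*Proof.* Choose $S_n$ so that $|\tilde h_2|^2/S_n$ consists of three narrow lines of the same shape, with weights $\frac14,\frac12,\frac14$. After any time and phase shift, let $Z$ be the ratio of the waveforms and let $\zeta=Z/|Z|$. Then $\zeta_a\zeta_b^{-2}\zeta_c=e^{i\Delta}$ and $|\zeta-1|\le2|Z-1|$, so

$$|\sin(\Delta/2)|\le|Z_a-1|+2|Z_b-1|+|Z_c-1| .$$

Average over the line shape, apply the Cauchy–Schwarz inequality, and let the width tend to zero. ∎

Consider a fixed model obeying (H1), joined to NR at frequency $\omega_N$ by a time and phase shift. Suppose that its first incorrect phase term, other than the shifts, has order $v^k$. At the frequencies $\omega_N/4$, $\omega_N/2$ and $3\omega_N/4$, that term gives $|\Delta|\gtrsim v_N^k$. Lemma 1 and Eq. (1) then require

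$$N\gtrsim\rho^{5/k}.\tag{12}$$

This is $\rho^{5/3}$ for a 3.5PN model, and $\rho$ for a 4.5PN model whose 5PN term is not exact. Calibration improves on every such power.

**Theorem 2.** *Assume (H1), and let $\sigma>0$ and $0<b<1$. There are $\mathcal K$ and $s$, independent of $\rho$, for which the calibration $\hat\chi=Iy$ achieves $\mathcal E<1/\rho$ with $N=O(\rho^\sigma)$ as $\rho\to\infty$, provided that $\delta\le b/\rho$.*

*Proof.* Take $P\ge\max(3,5/\sigma)$. Let $\mathcal K$ contain each $k=1,\dots,P$ with multiplicity $m_k$. Since $\Lambda\to1$ as $s\to\infty$, we can fix $s$ so that $\Lambda b<1$. By (H1), $|\chi-\chi_P|\le\kappa v^P$ for some $\kappa$ and all small $v$. As $I\chi_P=\chi_P$, Eq. (9) gives

$$|Iy-\chi|\le\Lambda\delta+\kappa\,(1+\Lambda s^{nP})\,v_N^P\qquad(v\le v_N).$$

Choose $v_N=c\rho^{-1/P}$ with $c$ small. Equation (3) then gives $\mathcal E<1/\rho$ for large $\rho$, and Eq. (1) gives $N=O(\rho^{5/P})$. ∎

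The shorter simulations thus need no more accuracy than is already required where NR is used directly. If the number of adjustable terms may grow with $\rho$, the optimal length can be found.

**Theorem 3.** *Let $\rho^{-1-o(1)}\le\delta\le1/(3\rho)$. Let $v_{\rm opt}$ be the supremum of the $v_N$ for which some method achieves $\mathcal E<1/\rho$ for all $\chi\in\mathcal C$ and all data obeying Eq. (4). Then, as $\rho\to\infty$,*

$$\ln\frac1{v_{\rm opt}}=(2+o(1))\sqrt{\alpha\ln\rho},$$

*so that*

$$N_{\rm opt}=\frac1\nu\exp\!\Big[(10+o(1))\sqrt{\alpha\ln\rho}\,\Big].\tag{13}$$

Both halves of the proof use the same rational function. For a large integer $r$, set

$$\lambda=\frac{\pi^2\alpha r^2}4,\qquad J=\lfloor r^{3/2}\rfloor,\qquad \mu(t)=\alpha\Big[t-\sqrt{(t^2-r^2)_+}\Big].$$

Let $n_k=m_k$ for $1\le k\le r$, and $n_k=\min(m_k,\lfloor\mu(k)\rfloor)$ for $r<k\le J$. Then $n_k=\mu(k)+O(1)$. Define

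$$B(z)=\prod_{k=1}^J\Big(\frac{k-z}{k+z}\Big)^{n_k},\qquad\theta=2\sum_{k=1}^J\frac{n_k}k .$$

Note that $B(-z)=1/B(z)$. Below, $C$ denotes constants independent of $r$.

**Lemma 2.** *As $r\to\infty$:*

*(a) $\theta=(1+o(1))\pi\alpha r=(2+o(1))\sqrt{\alpha\lambda}$.*

*(b) On the circles $|z-k|=\frac14$, we have $|B|\ge e^{-\lambda-o(\lambda)}$ for $1\le k\le J$, and $|B|\le e^{-\lambda+o(\lambda)}$ for $r\le k=O(r)$.*

*(c) With $x={\rm Re}\,z>0$, we have $1/|B(z)|\le Ce^{\theta x}$ if $x\le\frac12$, if $x\ge2J$, or if $|{\rm Im}\,z|\ge J$.*

*Proof.* Let $\mathcal G(z,t)=\ln|(t+z)/(t-z)|$ and $U(x)=\int_0^\infty\mu(t)\mathcal G(x,t)\,dt$. The function $\alpha(iz+\sqrt{r^2-z^2})$ is analytic and $O(1/z)$ in the upper half-plane. On the real axis, its imaginary part is the odd extension of $\mu$ and its real part is $\alpha\sqrt{(r^2-x^2)_+}$. Its dispersion relation reads

$$U'(x)={\rm P}\!\int_0^\infty\mu(t)\Big(\frac1{t+x}+\frac1{t-x}\Big)dt=\pi\alpha\sqrt{(r^2-x^2)_+}.$$

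Since $U(0)=0$, we have $U\le\lambda$ everywhere and $U=\lambda$ for $x\ge r$. Also $2\int_0^\infty\mu\,dt/t=U'(0)=\pi\alpha r$. The function $\mu(t)/t$ is monotone and bounded, and $\mu(t)\le\alpha r^2/t$. Comparing the sum with the integral gives $\theta=\pi\alpha r+O(\ln r+r^2/J)$, which is (a).

For $|z-k|=\frac14$ and integers $i,k\le J$, we have

$$\mathcal G(z,i)=O(\ln r),\qquad\int_{i-1}^i|\mathcal G(z,i)-\mathcal G(k,t)|\,dt=O\Big(\frac1{1+|i-k|}\Big).$$

The maximum and the total variation of $\mu$ are $O(r)$. Hence

$$-\ln|B(z)|=\sum_in_i\,\mathcal G(z,i)=\int_0^J\mu(t)\mathcal G(k,t)\,dt+O(J\ln r).$$

The error term is $o(\lambda)$. The omitted integral over $t>J$ is nonnegative, and it is $O(r^3/J)=o(\lambda)$ when $k=O(r)$. This proves (b).

For (c), if $x\le\frac12$ then

$$\mathcal G(z,k)\le\ln\frac{k+x}{k-x}=\frac{2x}k+O(k^{-3}),$$

and $\sum_kn_k/k^3=O(1)$. In the other two cases $|k-z|\ge k$, so $\mathcal G(z,k)\le2kx/|k-z|^2\le2x/k$. Summing over $k$ proves (c). ∎

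*Proof of Theorem 3: sufficiency.* Fix a small $\epsilon>0$ and choose $r$ so that $\lambda=(1+\epsilon+o(1))\ln\rho$. Set

$$v_0=e^{-\epsilon r},\qquad P=\Big\lceil\frac{2\lambda}{\epsilon r}\Big\rceil=O(r),\qquad v_N=v_0\,e^{-(1+\epsilon)\theta}.$$

By Eq. (6), for $v\le v_0$ we have $|\chi-\chi_P|\le R$, where $R=\kappa_Pe^{-2\lambda}=o(1/\rho)$.

Let $\hat\chi$ be any sum of the form (5) that obeys the coefficient bounds in Eq. (6) and lies within $\delta+R$ of the data on $[v_N,v_0]$. Such a sum exists, because $\chi_P$ is one. Finding one is a convex problem.

Regard $g=\hat\chi-\chi_P$ as a function of $\tau=\ln(v_0/v)\ge0$. It has a limit $g_\infty$ and a finite supremum $W=\sup|g|$. With $\tau_N=(1+\epsilon)\theta$, it satisfies

$$|g(\tau)|\le2(\delta+R)\qquad(0\le\tau\le\tau_N).\tag{14}$$

We show that $g$ is almost constant beyond $\tau_N$.

The Laplace transform $F(z)$ of $g-g_\infty$ is rational and vanishes at infinity. Its poles lie at $z=-k$, with $1\le k\le P$, and have order at most $m_k$. Put $H(z)=F(z)B(-z)$. On the line ${\rm Re}\,z=1/\theta$ we have $|F|\le2\theta W$, so Lemma 2(c) gives $|H|\le C\theta W$ there.

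To the left of this line, the zeros of $B(-z)$ cancel the poles with $k\le r$. For $r<k\le P$, the principal part of $H$ at $-k$ is that of $F_k(z)B(-z)$, where $F_k$ is the transform of the terms of order $v^k$. These terms have coefficients at most $2\kappa_P$ and contain the factors $(\epsilon r+\tau)^j$ with $j=O(r)$. On the circle $|z+k|=\frac14$, therefore,

$$|F_k|\le8\kappa_Pm_k(\epsilon r+4m_k)^{m_k}=e^{o(\lambda)} .$$

Let $S$ be the sum of these principal parts. By Lemma 2(b) and Cauchy's formula, $|S|\le e^{-\lambda+o(\lambda)}$ at distance at least $\frac12$ from its poles.

The function $H-S$ is analytic for ${\rm Re}\,z\le1/\theta$ and vanishes at infinity. By the maximum principle,

$$|H|\le C\theta W+e^{-\lambda+o(\lambda)}$$

on the boundary of the rectangle $-2J\le{\rm Re}\,z\le-\frac12$, $|{\rm Im}\,z|\le J$. This rectangle encloses all the poles of $F$, so

$$g(\tau)-g_\infty=\frac1{2\pi i}\oint\frac{H(z)}{B(-z)}\,e^{z\tau}dz .$$

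Lemma 2(c) applies to $-z$ on the entire contour. For $\tau\ge\tau_N$ it gives

$$|g(\tau)-g_\infty|\le CJe^{-\epsilon\theta/2}\big(\theta W+e^{-\lambda+o(\lambda)}\big)=o(W)+o(1/\rho).$$

Using this at both $\tau$ and $\tau_N$, together with Eq. (14), we obtain $W\le2\delta+o(W)+o(1/\rho)$. Hence $|\hat\chi-\chi|\le(\frac23+o(1))/\rho$ for $v\le v_N$, and $\mathcal E<1/\rho$ by Eq. (3).

Finally, Lemma 2(a) gives $\ln(1/v_N)=(2+O(\epsilon))\sqrt{\alpha\ln\rho}$, and $\epsilon$ is arbitrary.

*Proof of Theorem 3: necessity.* Now choose $r$ so that $\lambda=(1-\epsilon+o(1))\ln\rho$, and let $\tau=\ln(1/v)$. Fix a small $\eta\in(0,\alpha)$ and set

$$G(z)=\prod_{2r<k\le3r}(1+z/k)^{-\lfloor\eta r\rfloor},\qquad A=\frac9\rho .$$

Let $f(\tau)$ be the real function with Laplace transform $AB(z)G(z)/z$, extended by zero to $\tau<0$. It is continuous and tends to $A$ as $\tau\to\infty$.

We first check that $\pm if\in\mathcal C$. For $2r<k\le3r$ we have $n_k\le\alpha r/2$ and $m_k\ge2\alpha r-O(1)$. Hence every pole $z=-k$ has order at most $m_k$, and $f$ has the form (5).

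On a circle $|z+k|=\frac14$, the product of the distances to $r$ consecutive integers is at least $(r/C)^r$. So $|G|\le e^{C\eta r^2}$ there. By Lemma 2(b), the transform is bounded on all these circles by

$$X=\rho^{-\epsilon+O(\eta)+o(1)},$$

which tends to zero if $\eta$ is small enough. Cauchy's formula then bounds the coefficients of order $k\ge1$ by $X$. It also bounds the whole contribution of order $k$ by $Xv^{k-1/4}$. The remainder after order $P$ is thus at most $Xv^P/(1-v_*)$, and Eq. (6) holds for large $\rho$.

We next show that $f$ is small for $\tau\le(1-\epsilon)\theta$. Invert the transform along the line ${\rm Re}\,z=x=\beta r$, with $0<\beta<\epsilon/3$. There

$$\mathcal G(z,k)={\rm artanh}\,\frac{2kx}{k^2+|z|^2}\ge\frac{2kx}{k^2+|z|^2}.$$

Since $n_k\le\alpha k+O(1)$, summing over $k$ gives

$$-\ln|B(z)|\ge x\,\big[\theta-\pi\alpha|z|-O(\ln r)\big].$$

On the part of the line with $|z|\le\epsilon r/3$, it follows that $|BGe^{z\tau}|\le e^{-\epsilon\theta x/2}$. On the rest of the line,

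$$|B|\le1,\qquad|G|\le\Big(1+\frac{|z|^2}{9r^2}\Big)^{-r\lfloor\eta r\rfloor/2}.$$

The integral of $|G/z|$ over that part is at most $Ce^{-cr^2}$, with $c>0$ independent of $\beta$. Choose $\beta$ so small that $e^{x\theta}\le e^{cr^2/2}$. Adding the two parts gives, for some $c'>0$ and large $\rho$,

$$|f(\tau)|\le A\rho^{-c'}\le\delta\qquad\text{for }\tau\le(1-\epsilon)\theta .$$

Suppose that $\ln(1/v_N)\le(1-\epsilon)\theta$. Then both waveforms $\tilde h_\pm=\tilde h_0e^{\pm if}$ are compatible with the same data, $y=0$. Apply Lemma 1 with $\omega_a$ close to zero and with $\omega_b$ and $\omega_c$ in the NR range. This gives $\Delta=(2+o(1))A$. For some noise curve, the relative distance between $h_+$ and $h_-$ is therefore at least $(\frac14-o(1))A$ after every shift.

The two waveforms have equal norms. By the triangle inequality, any waveform built from the data has error at least $(\frac18-o(1))A>1/\rho$ for one of them. Accuracy therefore requires

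$$\ln(1/v_N)>(1-\epsilon)\theta=(2-O(\epsilon))\sqrt{\alpha\ln\rho}.$$

Letting $\epsilon\to0$ and using Eq. (1) completes the proof. ∎

Theorems 2 and 3 hold at each fixed mass ratio. The sufficiency part of Theorem 3 is also uniform in $q$ if $\nu\chi$ lies in one class $\mathcal C$ for all $\nu$, as the overall factor $1/\nu$ in the PN phase suggests. Applying the proof to $\nu\chi$ then gives the length (13) with $\rho$ replaced by $\rho/\nu$.

## Conclusions

We have bounded the error of a calibrated EOB waveform at all frequencies below the start of a simulation. The bound depends on the NR error and on the first PN terms left uncalibrated, and it does not grow with the length of the waveform. It holds for every mass ratio, total mass and detector.

With the calibrations given here, any SNR can be reached with a number of NR cycles that grows more slowly than any power of $\rho$. Hybrids built on a fixed 4.5PN model need a number at least linear in $\rho$. This establishes, as a scaling law, the advantage of calibration anticipated in Ref. [8]. For $\alpha=1/6$, the optimal length is $\nu^{-1}\exp[(4.08\ldots+o(1))\sqrt{\ln\rho}]$. The proofs apply unchanged to aligned spins whenever the same hypotheses hold.

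These results have limits. Hypothesis (H1) is the usual premise of PN theory, while (H2) is an additional assumption that we have not derived from the Einstein equations. The lower bound treats the coefficients in Eq. (5) as independent, so a method that exploits renormalization-group relations among them could do better. Equation (13) is asymptotic, and its $o(1)$ term cannot be neglected at the SNRs of planned detectors. In that range one should use Eq. (11). We have run no simulations and have not determined $K$, so we do not claim a new numerical SNR threshold for the 30-cycle model of Ref. [8]. Equation (7) will give such a threshold once $K$ is bounded, for example from self-force results or from the longest existing simulations.

## References

[1] L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, Phys. Rev. Lett. **131**, 121402 (2023).

[2] T. Damour, A. Nagar and M. Trias, arXiv:1009.5998.

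[3] M. Boyle, arXiv:1103.5088.

[4] I. MacDonald, S. Nissanke and H. P. Pfeiffer, arXiv:1102.5128; I. MacDonald *et al.*, arXiv:1210.3007.

[5] D. Sun *et al.*, arXiv:2403.10278.

[6] D. Sun, B. Bonga, L. C. Stein and G. Da Re, arXiv:2605.20562.

[7] A. Buonanno and T. Damour, Phys. Rev. D **59**, 084006 (1999).

[8] Y. Pan *et al.*, Phys. Rev. D **89**, 061501 (2014), arXiv:1311.2565.

[9] B. Szilágyi *et al.*, arXiv:1502.04953.

[10] A. Bohé *et al.*, arXiv:1611.03703.

[11] L. Pompili, A. Buonanno and M. Pürrer, arXiv:2410.16859.

[12] C. Foo, A. Buonanno, H. Estellés and L. Pompili, arXiv:2611.11449.

[13] S. Khan *et al.*, Phys. Rev. D **93**, 044007 (2016); G. Pratten *et al.*, Phys. Rev. D **102**, 064001 (2020).

[14] A. Sidi, *Practical Extrapolation Methods* (Cambridge University Press, 2003).

[15] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

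[16] D. J. Newman, J. Approx. Theory **18**, 360 (1976).

[17] E. A. Rakhmanov, Sb. Math. **187**, 1213 (1996).

[18] L. Demanet and A. Townsend, Found. Comput. Math. **19**, 297 (2019); D. Batenkov, L. Demanet and H. N. Mhaskar, arXiv:1806.09749.

[19] L. Lindblom, B. J. Owen and D. A. Brown, Phys. Rev. D **78**, 124020 (2008).

[20] K. Mitman *et al.*, arXiv:2502.14025.

[21] L. Blanchet and T. Damour, Phil. Trans. R. Soc. A **320**, 379 (1986).

[22] W. D. Goldberger and A. Ross, Phys. Rev. D **81**, 124015 (2010).

[23] L. Blanchet, S. Foffa, F. Larrouturou and R. Sturani, arXiv:1912.12359.
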